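\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Inner Bounds for\\ State Amplification with Masking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the state dependent broadcast channel in which Alice, who knows the state sequence in advance, wants Bob to learn much about it and Eve to learn little. Koyluoglu, Soundararajan, and Vishwanath obtained an inner bound for this problem by combining Gel'fand-Pinsker and Wyner-Ziv coding. A short, self-contained proof of their theorem is given, which uses no decoder, typical set, or error event. The encoder is obtained by conditioning an i.i.d.\ sequence on a random hash, and one formula for the entropy of the hash gives both the amplification rate and the leakage rate. A different choice of the hash lengths gives their secure refinement theorem, with no separate secrecy analysis.
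\end{abstract}


\section{Introduction}

\subsection{Problem Statement}

We work in the model of Koyluoglu, Soundararajan, and Vishwanath~\cite{KSV}. Alice observes an i.i.d.\ state sequence $S^n$ and draws a channel input $X^n$ from an \emph{encoder} $p(x^n|s^n)$. Bob and Eve observe $Y^n$ and $Z^n$ through a discrete memoryless channel (DMC), so the joint law is
\begin{equation*}
p(x^n|s^n)\prod_{i=1}^n p(s_i)\,p(y_i,z_i|x_i,s_i).
\end{equation*}
A pair $(R_a,R_l)$ of amplification and leakage rates is \emph{achievable} if, for every $\epsilon>0$ and all large $n$, some encoder has
\begin{equation*}
\frac1n I(S^n;Y^n)\ge R_a-\epsilon
\qquad\text{and}\qquad
\frac1n I(S^n;Z^n)\le R_l+\epsilon .
\end{equation*}
The achievable pairs form the trade-off region $\Cc$. By definition, $\Cc$ is closed, and a pair remains in $\Cc$ when $R_a$ is lowered or $R_l$ is raised.

We also use \emph{time sharing}: given finitely many encoders of length $n$, every convex combination of their pairs $\frac1n\big(I(S^n;Y^n),I(S^n;Z^n)\big)$ is in $\Cc$. To see this, run them independently on disjoint blocks in the required proportions. Mutual information adds over the blocks, and boundedly many leftover letters do not affect the rates.

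All alphabets are finite, and logarithms are to base $2$. Single-letter quantities refer to the law $p(s)\,p(u,x|s)\,p(y,z|x,s)$, where $U$ is an auxiliary variable.

\subsection{Related works}

State amplification was studied by Kim, Sutivong, and Cover~\cite{KSC}, and state masking by Merhav and Shamai~\cite{MS}. The two objectives were combined in~\cite{KSV}. Later variants include masking from two receivers~\cite{DS}, exact control of the leakage with a causal encoder~\cite{LB}, and secrecy of both message and state~\cite{AWS}. We know of no other proof of the inner bounds of~\cite{KSV}.

\subsubsection{Proofs based on decoding}
The proof of \cite[Theorem~1]{KSV} develops a scheme sketched in~\cite{KSC}. Bob decodes a Gel'fand-Pinsker codeword and then a Wyner-Ziv description of the state. Seven error events are controlled with the covering, packing, conditional typicality, and Markov lemmas, and two further lemmas handle the dependence between the covering index and the codebook. Successful decoding is then converted into a bound on mutual information, and two leakage bounds are derived separately. The secure refinement result \cite[Theorem~5]{KSV} requires, in addition, a wiretap codebook and an equivocation lemma with two cases.

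Some of these steps can be shortened by known means. A hash of the state can replace the Wyner-Ziv description~\cite{KSC}, and Poisson representations give short proofs of the Gel'fand-Pinsker theorem~\cite{LE,LA}. These changes simplify the decoding, but the conversion to mutual information and the analysis of Eve remain to be done.

\subsubsection{Hashing and coupling}
The ingredients of our proof are known. Obtaining an encoder by conditioning an i.i.d.\ sequence on its bin indices is the method of Yassaee, Aref, and Gohari~\cite{YAG}, which is the closest earlier technique. That method combines Slepian-Wolf decoding with approximate independence in total variation. We need neither, only entropies up to $o(n)$.

Lemma~\ref{lem:hash} is proved by the collision argument of privacy amplification~\cite{BBCM}, with Jensen's inequality used as in~\cite{Hayashi,YAG2}. Its formula also appears in the theory of entropy regions, as a principal extension applied twice~\cite{Matus,MC}. Lemma~\ref{lem:cond} uses Marton's coupling~\cite{Marton}; a coupling is used for a similar purpose in~\cite{SLY}, to correct the output law of a source code. Our contribution is the observation that these two facts and the chain rule suffice for the inner bounds of~\cite{KSV}.

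\subsection{Summary of results and organization}

\subsubsection{Refinement}
We prove the main achievability theorem, \cite[Theorem~1]{KSV}, in full. Achievability is defined by mutual information alone, so Bob need not decode anything. We compute the information that an arbitrary observer has about the state, and evaluate the resulting formula for Bob, for Eve, and for an observer with no channel output. Boundary cases such as $I(U;Y)=I(U;S)$ need no separate treatment.

\subsubsection{Secure refinement}
The same formula, with other parameters, proves \cite[Theorem~5]{KSV}.

No coding theorem is assumed. Beyond the basic properties of entropy, we use only the weak law of large numbers, maximal coupling, and the inequalities of Jensen, Pinsker, and Fano.

Section~\ref{sec:inner} proves the two theorems. Section~\ref{sec:rev} records a consequence for reversely degraded channels, and Section~\ref{sec:conclusion} concludes. The two lemmas are proved in the appendices.


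\section{Achievable Regions}
\label{sec:inner}

\subsection{Refinement}

\begin{theorem}[{Refinement, \cite[Theorem~1]{KSV}}]\label{thm:ref}
Suppose that $p(u,x|s)$ and the refinement rate $R_r$ satisfy
\begin{equation}\label{eq:Rr}
0\le R_r\le\min\{I(U;Y)-I(U;S),\;H(S|Y,U)\}.
\end{equation}
Then the following pair is achievable:
\begin{equation*}
R_a=I(S;Y,U)+R_r,\qquad
R_l=\min\{I(U,S;Z),\;I(S;Z,U)+R_r\}.
\end{equation*}
\end{theorem}

The region $\Rc^1$ of~\cite{KSV} is obtained from these pairs by lowering $R_a$, raising $R_l$, and taking the closure. The theorem is therefore the inclusion $\Rc^1\subseteq\Cc$.

\subsubsection{Proof of Theorem~\ref{thm:ref}}
We first obtain an achievable pair for any two hash rates $a,b\ge0$ with $a+b\le H(U|S)$, and then choose these rates.

\textit{Hash generation:}
Let $(S_i,U_i,X_i,Y_i,Z_i)$, $1\le i\le n$, be i.i.d.\ copies of $(S,U,X,Y,Z)$. Put $k=\lfloor na\rfloor$ and $\ell=\lfloor nb\rfloor$. Choose functions
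\begin{equation*}
F:\Uc^n\to\{0,1\}^{k},\qquad G:\Uc^n\times\Sc^n\to\{0,1\}^{\ell}
\end{equation*}
uniformly at random, independently of each other and of the sequences. Write
\begin{equation*}
K=(F,G),\qquad W=\big(F(U^n),\,G(U^n,S^n)\big).
\end{equation*}

\begin{lemma}\label{lem:hash}
For every subtuple $B$ of $(S,Y,Z)$, possibly empty,
\begin{equation*}
\frac1n H(W|B^n,K)\longrightarrow\min\{a+b,\;H(U|B)+b,\;H(U,S|B)\}.
\end{equation*}
\end{lemma}

The proof is in Appendix~\ref{app:hash}.

\textit{Encoding:}
We use $Q=(K,W)$ as a time-sharing variable. It need not be independent of the state, but the next lemma shows that $o(n)$ bits of dependence do no harm.

\begin{lemma}\label{lem:cond}
For each $n$, let $Q$ take finitely many values, and let $(Q,S^n,X^n,Y^n,Z^n)$ have a law of the form
\begin{equation}\label{eq:law}
p(q,x^n|s^n)\prod_{i=1}^n p(s_i)\,p(y_i,z_i|x_i,s_i).
\end{equation}
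If $\frac1n I(S^n;Q)\to0$, $\frac1n I(S^n;Y^n,Q)\to\alpha$, and $\frac1n I(S^n;Z^n,Q)\to\lambda$, then $(\alpha,\lambda)\in\Cc$.
\end{lemma}

The proof is in Appendix~\ref{app:cond}. Our $Q$ satisfies \eqref{eq:law}, because it is a function of $(K,U^n,S^n)$ and $(K,U^n)\to(X^n,S^n)\to(Y^n,Z^n)$ is a Markov chain. Since $K$ is independent of the sequences, the chain rule gives
\begin{equation*}
I(S^n;B^n,Q)=nI(S;B)+H(W|B^n,K)-H(W|S^n,B^n,K).
\end{equation*}
By Lemma~\ref{lem:hash}, applied to $B$ and to $(S,B)$, the quantity $\frac1n I(S^n;B^n,Q)$ converges to
\begin{equation}\label{eq:Phi}
\Phi(B)=I(S;B)+\min\{a+b,\;H(U|B)+b,\;H(U,S|B)\}-\min\{a+b,\;H(U|S,B)\}.
\end{equation}
For empty $B$, both minima equal $a+b$, as $a+b\le H(U|S)$. Thus $\frac1n I(S^n;Q)\to0$, and Lemma~\ref{lem:cond} yields
\begin{equation}\label{eq:master}
\big(\Phi(Y),\Phi(Z)\big)\in\Cc
\qquad\text{whenever } a,b\ge0 \text{ and } a+b\le H(U|S).
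\end{equation}

\textit{Amplification and leakage rate analysis:}
Take $b=R_r$ and $a=H(U|S)-R_r$. We have $a\ge0$, because $R_r\le I(U;Y)-I(U;S)=H(U|S)-H(U|Y)$. The second minimum in \eqref{eq:Phi} is now $H(U|S,B)$. Subtracting it from each entry of the first gives
\begin{align*}
\Phi(B)&=I(S;B)+\min\{I(U;B|S),\;I(S;U|B)+R_r,\;H(S|B)\}\\
&=\min\{I(U,S;B),\;I(S;B,U)+R_r,\;H(S)\}.
\end{align*}
Hence $\Phi(Z)\le R_l$. For $B=Y$, the middle entry is the smallest, by \eqref{eq:Rr} and the identities
\begin{equation*}
I(U,S;Y)-I(S;Y,U)=I(U;Y)-I(U;S),\qquad H(S)-I(S;Y,U)=H(S|Y,U).
\end{equation*}
So $\Phi(Y)=R_a$, and \eqref{eq:master} proves the theorem.\hfill$\blacksquare$

\subsubsection{Covering and input cost}
The choice $R_r=0$ gives the covering region of \cite[Corollary~2]{KSV}. Also, the proof of Lemma~\ref{lem:cond} leaves the law of $X^n$, averaged over $Q$, unchanged. For any cost function $c$, the pairs in \eqref{eq:master} are therefore achieved with average input cost tending to $\EE\,c(X)$.

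\subsection{Secure refinement}

In the preceding proof, $a+b=H(U|S)$, so the hash uses up the randomness of $U^n$ given the state. A shorter hash leaves Alice some private randomness, which acts as noise for Eve. Formula \eqref{eq:Phi} already accounts for this.

\begin{theorem}[{Secure refinement, \cite[Theorem~5]{KSV}}]\label{thm:sec}
Suppose that $p(u,x|s)$ and $R_r$ satisfy
\begin{equation*}
R_r\le\min\big\{I(U;Y)-\max\{I(U;S),I(U;Z)\},\;H(S|Y,U)\big\}.
\end{equation*}
Then the following pair is achievable:
\begin{equation*}
R_a=I(S;Y,U)+R_r,\qquad
R_l=\min\{I(U,S;Z),\;I(S;Z,U)\}.
\end{equation*}
\end{theorem}

This gives the inclusion $\Rc^3\subseteq\Cc$ of~\cite{KSV}. Here $R_r$ may even be negative, and the hypothesis $I(U;Y)\ge I(U;S)$ made there is not needed.

\begin{IEEEproof}
Use \eqref{eq:master} with $a=0$ and $b=\min\{H(U|S),H(U|Z)\}$. Since $H(U|S,Z)\le b\le H(U,S|Z)$,
\begin{equation*}
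\Phi(Z)=I(S;Z)+b-H(U|S,Z)=I(S;Z)+\min\{I(U;Z|S),\;I(S;U|Z)\}=R_l.
\end{equation*}
Since $b-H(U|Y)=I(U;Y)-\max\{I(U;S),I(U;Z)\}$,
\begin{align*}
\Phi(Y)&\ge I(S;Y)+\min\{b,\;H(U,S|Y)\}-H(U|S,Y)\\
&=I(S;Y,U)+\min\{b-H(U|Y),\;H(S|Y,U)\}\ \ge\ R_a.
\end{align*}
Hence $(R_a,R_l)\in\Cc$.
\end{IEEEproof}


\section{Reversely Degraded DMCs}
\label{sec:rev}

The converse results of~\cite{KSV} are outside the scope of this paper, but one of them conflicts with Theorem~\ref{thm:ref}. For channels with $(X,S)\to Z\to Y$, \cite[Theorem~8]{KSV} states that the supremum of $R_a-R_l$ over $\Cc$ equals
\begin{equation}\label{eq:Cd}
\max_{p(x|s)}\big[I(S;Y)-I(S;Z)\big].
\end{equation}
Let the state $S$ and the noise $N$ be independent $\mathrm{Bern}(0.1)$ bits, and let $Y=X\oplus N$ and $Z=(S,Y)$. Take $X$ uniform and independent of $S$, and $U=(X,S)$. Then $I(U;S)=H(S)<\frac12<1-H(N)=I(U;Y)$, so Theorem~\ref{thm:ref} with $R_r=0$ achieves $R_a=R_l=H(S)$. On the other hand, $I(S;Y)-I(S;Z)=-H(S|Y)$, and every $p(x|s)$ gives $p(s,y)\ge0.01$ for all $(s,y)$. Thus \eqref{eq:Cd} is strictly negative, and it is only a lower bound in general. The difficulty in the converse proof is its last step, where conditioning on a value of the auxiliary variable can change the law of $S$. The inner bounds are not affected.


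\section{Conclusion}
\label{sec:conclusion}

Both inner bounds of~\cite{KSV} are instances of \eqref{eq:master}, which rests on one entropy computation and one coupling. The rates of the two receivers are values of the same function $\Phi$, so the argument never has to determine what either of them can decode. We have not examined whether the other choices of $(a,b)$ in \eqref{eq:master} enlarge the convex hull of the two regions.


\appendices

\section{Proof of Lemma~\ref{lem:hash}}
\label{app:hash}

\begin{IEEEproof}
The variable $W$ consists of $k+\ell$ bits. Given $K$, its first $k$ bits are a function of $U^n$, and all of it is a function of $(U^n,S^n)$. Hence
\begin{equation*}
H(W|B^n,K)\le\min\{k+\ell,\;nH(U|B)+\ell,\;nH(U,S|B)\}.
\end{equation*}
For the lower bound, let $u,s,\beta$ denote values of $U^n,S^n,B^n$, and write $K(u,s)=(F(u),G(u,s))$. The event $K(u',s')=K(u,s)$ has probability $2^{-k-\ell}$ if $u'\ne u$, probability $2^{-\ell}$ if $u'=u$ and $s'\ne s$, and probability $1$ if $(u',s')=(u,s)$. Therefore
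\begin{align*}
H(W|B^n,K)
&=-\sum_{u,s,\beta}p(u,s,\beta)\;\EE_K\log\sum_{u',s'}p(u',s'|\beta)\,\mathbf{1}\{K(u',s')=K(u,s)\}\\
&\stackrel{(a)}{\ge}-\sum_{u,s,\beta}p(u,s,\beta)\log\big(2^{-k-\ell}+2^{-\ell}p(u|\beta)+p(u,s|\beta)\big)\\
&\stackrel{(b)}{\ge}\EE\min\big\{k+\ell,\;\ell-\log p(U^n|B^n),\;-\log p(U^n,S^n|B^n)\big\}-\log3,
\end{align*}
where (a) is Jensen's inequality for the expectation over $K$, and (b) bounds a sum of three terms by three times the largest. After division by $n$, the entries of the last minimum are uniformly bounded. By the weak law of large numbers, they converge in probability to $a+b$, $H(U|B)+b$, and $H(U,S|B)$. Bounded convergence finishes the proof.
\end{IEEEproof}


\section{Proof of Lemma~\ref{lem:cond}}
\label{app:cond}

We recall three textbook facts. Two laws $P,P'$ on a finite set $\Ac$ have a \emph{maximal coupling}, whose coordinates differ with probability $\|P-P'\|=\frac12\sum_t|P(t)-P'(t)|$. Pinsker's inequality implies $\|P-P'\|^2\le D(P\|P')$. Fano's inequality implies $H(A|\tilde A)\le h(\epsilon)+\epsilon\log|\Ac|$ for $\Ac$-valued variables with $\Pr\{A\ne\tilde A\}=\epsilon$, where $h$ is the binary entropy function.

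\begin{IEEEproof}
We make the state independent of $Q$ by changing a vanishing fraction of its letters. Draw $Q$. For $i=1,\dots,n$ in turn, given everything drawn so far, draw $(S_i,\tilde S_i)$ from a maximal coupling of $P_i=p(\,\cdot\,|Q,S^{i-1})$ and the state law $p_S$. Then $(Q,S^n)$ has its original law, while $\tilde S^n$ is i.i.d.\ $p_S$ and independent of $Q$. Let $\delta=\frac1n\sum_i\Pr\{S_i\ne\tilde S_i\}$. By the inequalities of Jensen and Pinsker and the independence of the $S_i$,
\begin{equation*}
\delta^2\le\frac1n\sum_{i=1}^n\EE\|P_i-p_S\|^2
\le\frac1n\sum_{i=1}^n I(S_i;Q,S^{i-1})=\frac1n I(S^n;Q)\longrightarrow0 .
\end{equation*}

Next draw $X^n$ from $p(x^n|Q,S^n)$. Independently for each $i$, draw $(Y_i,Z_i)$ from $p(y,z|X_i,S_i)$ and $(\tilde Y_i,\tilde Z_i)$ from $p(y,z|X_i,\tilde S_i)$, using the same draw when $S_i=\tilde S_i$. The variables without tildes have the law \eqref{eq:law}. Given $Q=q$, the tuple $(\tilde S^n,X^n,\tilde Y^n,\tilde Z^n)$ has the law induced by the encoder $\Pr\{X^n=x^n\,|\,\tilde S^n=s^n,Q=q\}$. Time sharing over $q$ gives
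\begin{equation}\label{eq:tilde}
\frac1n\big(I(\tilde S^n;\tilde Y^n|Q),\;I(\tilde S^n;\tilde Z^n|Q)\big)\in\Cc .
\end{equation}

Finally, let $A$ be any subtuple of $(S,Y,Z)$, with alphabet $\Ac$. We have $A_i=\tilde A_i$ whenever $S_i=\tilde S_i$. Once $\delta\le\frac12$, Fano's inequality for each letter and the concavity of $h$ give
\begin{equation*}
\big|H(A^n|Q)-H(\tilde A^n|Q)\big|
\le\max\{H(A^n|\tilde A^n),\,H(\tilde A^n|A^n)\}
\le n\big(h(\delta)+\delta\log|\Ac|\big)=o(n).
\end{equation*}
Taking $A=S$, $Y$, and $(S,Y)$, we obtain
\begin{equation*}
I(\tilde S^n;\tilde Y^n|Q)=I(S^n;Y^n|Q)+o(n)=I(S^n;Y^n,Q)-I(S^n;Q)+o(n)=n\alpha+o(n),
\end{equation*}
and likewise $I(\tilde S^n;\tilde Z^n|Q)=n\lambda+o(n)$. The points \eqref{eq:tilde} thus converge to $(\alpha,\lambda)$, which lies in $\Cc$ because $\Cc$ is closed.
\end{IEEEproof}


\end{document}
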